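# Regularized Lovelock gravity with two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized Lovelock equations in four dimensions are defined only for special geometries: spherically symmetric spacetimes, Friedmann-Lemaître-Robertson-Walker cosmologies, and first order perturbations of (anti) de Sitter vacua. We give an explicit Hamiltonian, valid at arbitrary curvature order and without symmetry assumptions, which contains these three sectors. It has a preferred foliation and, wherever an algebraic ellipticity condition holds, only two local degrees of freedom. Its one free function can be chosen so that the vacuum perturbations are exactly those of General Relativity. When the whole series is summed, the theory admits regular black holes of arbitrary mass, static or slowly rotating, and flat cosmologies with bounded curvature and no tensor instability. Generic Bianchi I solutions exist for all proper time and have bounded curvature.

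## I. Introduction

By the Lovelock theorem [1], General Relativity (GR) with a cosmological constant is the only generally covariant metric theory in four dimensions with second order field equations. The higher Lovelock terms nevertheless give a finite contribution if their couplings have suitable poles in the dimension $d$ and the limit $d\to4$ is taken after imposing a symmetry.

This was noticed for the Gauss-Bonnet term in [2–4]. Casalino, Colléaux, Rinaldi and Vicentini [5] extended it to all orders in three sectors: spherical symmetry, Friedmann-Lemaître-Robertson-Walker (FLRW) cosmology, and first order perturbations of (anti) de Sitter vacua. They also found that black hole singularities disappear when the number of terms becomes infinite (see also [6,7]). The limit does not exist for general metrics [8], and the problem left open in [5] is to find a four-dimensional theory containing these sectors.

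Most proposed answers keep general covariance. Scalar-tensor theories [7,9,10] give non-singular flat cosmologies and planar black holes, but these solutions are strongly coupled and have gradient instabilities [11]. Vector-tensor theories [12] and mimetic theories [13] also contain additional fields. The regular black holes of quasi-topological gravity [14] have been brought to four dimensions by means of non-polynomial curvature invariants [15–17]. However, two representative invariants of this kind have been shown to be non-smooth at FLRW geometries and to give fourth order equations on Bianchi I backgrounds [18].

The alternative is to keep two degrees of freedom and give up time diffeomorphisms. This is the work closest to ours. Aoki, Gorji and Mukohyama [19] built such a theory at Gauss-Bonnet order, by adding a slicing condition to the Hamiltonian as a constraint. It contains the regularized cosmologies and black holes. It does not reproduce the third sector, because the dispersion relation of gravitational waves acquires a term quartic in the momentum [20]. Colléaux [7] proposed generalizations of this construction to arbitrary order. To our knowledge, no theory with two degrees of freedom has been shown to contain all three sectors, even at Gauss-Bonnet order.

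In this paper we construct such a theory at all orders. We take the device of an auxiliary constraint from [19,21], but we constrain the scalar curvature of the slices and use a new kinetic term. In Sec. II we count the degrees of freedom, recover the Friedmann equations, and show that the perturbations of (anti) de Sitter space can be made exactly those of GR. We then prove that the spherical sector, with matter, coincides with the regularized one. In particular, a spherical solution with a smooth centre inside the elliptic domain obeys the regularized equations whatever the value of the Lagrange multiplier.

In Sec. III we sum the whole series. We remove the gradient instability of gravitational waves on the non-singular flat cosmologies. We then treat the two cases which [5] singled out as lying beyond the regularization: anisotropic cosmologies, and rotating black holes at first order in the spin.

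We set $c=1$ and $16\pi G=1$.

## II. A Hamiltonian for regularized Lovelock gravity

The rescaled couplings $\tilde\alpha_p$ of [5] are collected in the function

$$h(\psi)=\psi+\sum_{p\ge2}\tilde\alpha_p\psi^p .$$

For a metric $ds^2=g_{ab}dx^adx^b+r^2d\Omega^2$, let $\psi=(1-\nabla_ar\nabla^ar)/r^2$. The regularized field equations are [15,22]

$$\mathcal G_{ab}\equiv\frac{2h'}{r}\left(g_{ab}\Box r-\nabla_a\nabla_br\right)-\left(3h-2\psi h'-\Lambda_0\right)g_{ab}=\tfrac12T_{ab}.\tag{1}$$

An angular component completes $\mathcal G_{ab}$ to an identically conserved tensor $\mathcal G_{\mu\nu}$. For an FLRW metric, $\psi=H^2+k/a^2$ and the equations become

$$h(\psi)=\frac{2\Lambda_0+\rho}{6},\qquad h'(\psi)\left(\dot H-\frac k{a^2}\right)=-\frac{\rho+P}{4}.\tag{2}$$

We assume that $h$ is analytic, with $h'>0$, on an open interval $I\ni0$. We also assume that either $h$ is a polynomial and $I$ is unbounded above, or $h\to\infty$ at a finite upper end of $I$.

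The Hamiltonian has two ingredients. The first is a function $F(q,\kappa)$, defined parametrically for $\kappa\in I$, together with an auxiliary function $u$:

$$q=\int_0^b h'(\kappa+s^2)\,ds,\qquad F=h(\kappa+b^2),\qquad u=-\int_0^bh''(\kappa+s^2)\,ds.\tag{3}$$

By our assumptions, $b\mapsto q$ is an analytic bijection onto $\mathbb R$ with non-zero derivative. Hence $F$ is analytic on $\mathbb R\times I$. Since $dq=h'\,db-u\,d\kappa$, we have

$$F_q=2b,\qquad F_{qq}=\frac2{h'},\qquad F_\kappa=h'+2bu,\tag{4}$$

where $h'$ is evaluated at $\kappa+b^2$. An equivalent function appears as the Hamiltonian of a spherical dust shell in [13].

The second ingredient extends functions of one variable to matrices. Let $X$ be a symmetric $3\times3$ matrix with mean eigenvalue $m$ and traceless part $\Sigma$. For $f$ analytic on $\mathbb R$, define

$$Q[f](X)=\frac1{2\pi i}\oint f(z)\,\frac{3(z-m)^2-2\,\mathrm{tr}\,\Sigma^2}{3\det(z-X)}\,dz,\tag{5}$$

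where the contour closely encircles the eigenvalues. This is an analytic, rotationally invariant function of $X$. For $f=z^n$ it is a homogeneous polynomial of degree $n$, and $Q[1]=1$, $Q[z]=m$. If the eigenvalues $x_i$ are distinct, the residues give

$$Q[f]=\sum_ic_if(x_i),\qquad c_1=-\frac{(x_2-x_3)^2}{3(x_1-x_2)(x_1-x_3)}\quad\text{and cyclic}.\tag{6}$$

If the eigenvalues are $(x+\delta,x,x)$, the numerator in (5) factorizes as $3(z-x-\delta)(z-x+\delta/3)$. The simple pole cancels and

$$Q[f]=f(x)+\frac\delta3f'(x).\tag{7}$$

This linearity in the non-degenerate eigenvalue is the spatial analogue of the structure of quasi-topological densities [14]. Rotational invariance and Eq. (7) also fix the expansion about an isotropic matrix:

$$Q[f]=f(m)-\tfrac1{12}f''(m)\,\mathrm{tr}\,\Sigma^2+O(\Sigma^3).\tag{8}$$

We use ADM variables $(N,N^i,\gamma_{ij},\pi^{ij})$. The spatial Ricci tensor is $R_{ij}$, its traceless part is $\hat R_{ij}$, and $\kappa=R/6$. We write the momentum as

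$$\pi^{ij}=\sqrt\gamma\,\left(q^{ij}-q^k{}_k\,\gamma^{ij}\right),$$

and from now on $m$ and $\Sigma$ refer to the matrix $q^i{}_j$. The theory is defined by

$$H_{\rm tot}=\int d^3x\left[N\sqrt\gamma\,(2\Lambda_0-6\mathcal E)-2N^iD_j\pi^j{}_i+\sqrt\gamma\,\lambda^iD_iR\right]+H_m,$$

$$\mathcal E=Q[F(\cdot,\kappa)]\big(q+2v\hat R\big).\tag{9}$$

Here $H_m$ is the Hamiltonian of minimally coupled matter and $v(m,\kappa)$ is a smooth function. On the constraint surface the multiplier $\lambda^i$ enters only through $\lambda=-D_i\lambda^i$. This has zero mean on closed slices, and we require it to vanish at infinity on open ones.

The Hamiltonian is defined for all momenta and for all metrics with $R/6\in I$. The simplest choice of the free function is $v=u$. Then $\mathcal E$ is analytic, and it is polynomial in $q_{ij}$ and $R_{ij}$ at each order in the couplings. For $h=\psi$ it gives $F=q^2+\kappa$ and $u=0$, and (9) is the ADM Hamiltonian of GR with the slicing condition $D_iR=0$.

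The constraints are

$$6\mathcal E=2\Lambda_0+T_{nn},\qquad D^j(q_{ij}-3m\gamma_{ij})=\tfrac12T_{ni},\qquad D_iR=0,\tag{10}$$

where $n$ is the unit normal. Let $K_{ij}=(\dot\gamma_{ij}-2D_{(i}N_{j)})/2N$ be the extrinsic curvature, with trace $K$ and traceless part $\sigma_{ij}$. With $p=\pi/\sqrt\gamma$, the equation for $\dot\gamma_{ij}$ reads $K_{ij}=-3\,\partial\mathcal E/\partial p^{ij}$. Since $q=p-\frac12\mathrm{tr}\,p$, this is equivalent to

$$\Theta_{ij}\equiv K\gamma_{ij}-K_{ij}=3\,\frac{\partial\mathcal E}{\partial q^{ij}}.\tag{11}$$

Unlike the corresponding equation of [19], Eq. (11) does not contain the multiplier.

### A. Degrees of freedom

The momentum constraints generate spatial diffeomorphisms and are first class. Two scalar constraints remain: the Hamiltonian constraint and the constancy of $R$. The second commutes with itself. Its bracket with the first is the variation of $R$ under $\delta\gamma_{ij}=2NK_{ij}$,

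$$\mathcal AN=2\left[D^iD^j(NK_{ij})-\Delta(NK)-NK^{ij}R_{ij}\right]=-2\Theta^{ij}D_iD_jN+\dots,$$

where the omitted terms have fewer derivatives of $N$. The two constraints are preserved in time if

$$\mathcal AN=c(t),\qquad \mathcal A^\dagger\lambda=\mathcal BN,\tag{12}$$

where $c(t)$ is spatially constant and $\mathcal B$ is the bracket of two Hamiltonian constraints. This system is triangular, so the form of $\mathcal B$ is not needed.

Let $\mathcal U$ be the open region of phase space where $\Theta_{ij}$ is definite, of either sign. There $\mathcal A$ is elliptic, and on a closed slice it has finite-dimensional kernel and cokernel. Eqs. (12) thus determine $N$ and $\lambda$ up to finitely many functions of time, subject to finitely many integral conditions. No further local constraint arises, and the two scalar constraints are second class. The number of local degrees of freedom in $\mathcal U$ is therefore

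$$\tfrac12(12-2\times3-2)=2 .$$

On FLRW backgrounds $\Theta_{ij}=2H\gamma_{ij}$ and $\mathcal A=-4H(\Delta+3\kappa)$, so every such background with $H\ne0$ lies in $\mathcal U$. In the GR limit, $\mathcal U$ contains all data with $2\Lambda_0+T_{nn}>R$. Indeed, the Hamiltonian constraint gives, for the eigenvalues,

$$\Theta_2\Theta_3=K_1^2+\tfrac12(2\Lambda_0+T_{nn}-R)$$

and its cyclic permutations.

### B. Friedmann-Lemaître-Robertson-Walker solutions

For an FLRW metric with $\lambda=0$ we have $\Sigma=\hat R=0$ and $\kappa=k/a^2$. The field equations are isotropic tensors, so they follow from the reduced Lagrangian

$$L=-12a^2\dot a\,m-Na^3\left[2\Lambda_0+\rho-6F(m,\kappa)\right].$$

Varying $m$, $N$ and $a$, and then setting $N=1$, gives

$$H=b,\qquad 6F=2\Lambda_0+\rho,\qquad\dot m=-\tfrac14(\rho+P)+\kappa F_\kappa .$$

The first two equations give the first of Eqs. (2). In the third we use $\dot m=h'\dot H+2uH\kappa$ and Eq. (4), and obtain the second of Eqs. (2). This holds for all $k$ and all $v$.

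Consider now a transverse traceless (TT) perturbation $\gamma=\bar\gamma\,e^\chi$, and let $\mathcal L=-\Delta+2\kappa$. At first order $\sigma=\dot\chi/2$, $\hat R=\mathcal L\chi/2$ and $\delta R=0$. At second order the change of $\int\!\sqrt\gamma R$ is $-\frac14\int\!\sqrt\gamma\,\chi\mathcal L\chi$. By Eq. (8), the quadratic Lagrangian in phase space is

$$a^3\,\mathrm{tr}\left[2\Sigma\sigma-\frac{(\Sigma+2v\hat R)^2}{h'}-\frac{F_\kappa}4\chi\mathcal L\chi\right].$$

Eliminating $\Sigma$ turns the first two terms into $h'\sigma^2-4v\sigma\hat R$. No term $\hat R^2$ is left, and this is why the quartic dispersion of [20] is absent. We integrate the mixed term by parts, using $\mathcal L\propto a^{-2}$, and find

$$S_T=\frac14\int dt\,d^3x\,\sqrt{\bar\gamma}\;h'\,\mathrm{tr}\left[\dot\chi^2-c_T^2\,\chi\mathcal L\chi\right],\qquad c_T^2=1+\frac{2}{h'}\left[H(u-v)-\dot v\right].\tag{13}$$

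Since $h'>0$, the graviton is not a ghost. For $k=0$ and $v=u$ we get

$$c_T^2=1+\frac{2h''\dot H}{h'},\tag{14}$$

which at Gauss-Bonnet order is the speed found by Glavan and Lin [4].

### C. (Anti) de Sitter solutions and perturbations

The vacua have $\psi=\Lambda$, with $h(\Lambda)=\Lambda_0/3$. We use flat slices for $\Lambda>0$ and hyperbolic slices for $\Lambda<0$, in the region where $\kappa\in I$. We consider perturbations that decay at spatial infinity, at times when $H\neq0$.

Write $\delta\gamma_{ij}=2\phi\gamma_{ij}+2D_{(i}\xi_{j)}+\chi_{ij}$, with $\chi$ TT, and remove $\xi_i$ by a spatial diffeomorphism. The third constraint in (10) gives $\delta R=-4(\Delta+3\kappa)\phi=0$. Since $\kappa\le0$, it follows that $\phi=0$. The Hamiltonian constraint then gives $H\delta m=0$, and the momentum constraint shows that $\Sigma$ is TT.

By Eqs. (8) and (11), the perturbation of $K^i{}_j$ equals $(\Sigma+2v\hat R)/h'$, so it is TT. By definition it also equals

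$$\tfrac12\dot\chi_{ij}-D_{(i}N_{j)}-H\,\delta N\,\gamma_{ij}.$$

The last two terms are orthogonal to TT tensors, so their sum vanishes. Thus $N^i$ is a decaying conformal Killing vector, which implies $N^i=0$ and $\delta N=0$. The non-TT part of the equation for $\dot\pi^{ij}$ reduces to

$$(D_iD_j-\gamma_{ij}\Delta-2\kappa\gamma_{ij})\lambda=0,$$

and its trace gives $\lambda=0$.

Only the modes described by Eq. (13) remain. For de Sitter space, $c_T=1$ whenever $v=u$ at the vacuum value of $(m,\kappa)$. For anti-de Sitter space, $\dot H=\kappa<0$, so the background traces an embedded curve in the $(m,\kappa)$ plane. On that curve we choose

$$v=\frac1a\int_{t_0}^t\dot a\,u\,dt,$$

where $t_0$ is the time of maximal expansion, and we extend $v$ smoothly. Eq. (13) again gives $c_T=1$.

In both cases the linear perturbations are exactly those of GR, and their action is multiplied by $h'(\Lambda)$. This is the third sector of [5].

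### D. Spherically symmetric solutions

Let $e$ be the unit radial vector of a spherically symmetric slice, and write $r_e=e(r)$. The identity $Rr^2r_e=2\,e\big(r(1-r_e^2)\big)$ and the constraint $D_iR=0$ give

$$r_e^2=1-\kappa r^2-\mu/r .$$

If the spatial metric is smooth at the centre, then $\mu=0$. The slices have constant curvature $\kappa(t)$, so $\hat R=0$ and $e(r_e)=-\kappa r$. The function $v$ then drops out of Eqs. (10) and (11).

Write the eigenvalues of $q$ as $(q_\perp+\delta,q_\perp,q_\perp)$ and let $b=b(q_\perp,\kappa)$. Eqs. (4), (7) and (11) give $\Theta_{ee}=2b$ and $\Theta_\perp=2b+\delta/h'$. Equivalently,

$$K_\perp=b,\qquad K_{ee}=b+\frac\delta{h'}.\tag{15}$$

Thus $n(r)=br$, and the function $\psi$ of Eq. (1) equals $\kappa+b^2$. Since $\kappa$ is constant on each slice, $e(q_\perp)=h'e(b)$. Two components of the Hessian of $r$ follow:

$$\nabla_e\nabla_er=e(r_e)-K_{ee}\,n(r)=-r\left(\psi+\frac{b\delta}{h'}\right),$$

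$$\nabla_e\nabla_nr=e(br)-K_{ee}\,r_e=\frac{r\,e(q_\perp)-r_e\delta}{h'}.$$

Inserting them in Eq. (1), we obtain

$$\mathcal G_{nn}=3h+2b\delta-\Lambda_0=3\mathcal E-\Lambda_0,\qquad \mathcal G_{ne}=-2e(q_\perp)+\frac{2r_e\delta}r=D^j(q_{ej}-3m\gamma_{ej}).\tag{16}$$

The first two constraints in (10) are therefore exactly the $nn$ and $ne$ components of the regularized equations.

*From the Hamiltonian theory to Eq. (1).* Take a spherical solution of (9), with any $\lambda$. The tensor $E_{\mu\nu}=\mathcal G_{\mu\nu}-\frac12T_{\mu\nu}$ is conserved, by the matter equations. It is purely spatial, by Eq. (16). Its conservation law reads

$$K_{ee}E_{ee}+2bE_\perp=0,\qquad e(Nr^2E_{ee})=2Nr\,r_eE_\perp .$$

Set $W=Nbr^3E_{ee}$. These two relations give $e(W)=Nr^2E_{ee}\nabla_e\nabla_nr$. The $ne$ equation gives $\nabla_e\nabla_nr=-rT_{ne}/4h'$. Hence

$$b\,e(W)=-\frac{T_{ne}}{4h'}\,W.\tag{17}$$

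In $\mathcal U$ we have $b\ne0$, so Eq. (17) is a regular linear equation along the slice. At a smooth centre $W=0$. Therefore $W$ vanishes on the whole slice, and so do $E_{ee}$ and $E_\perp$. Every spherical solution in $\mathcal U$ with a smooth centre obeys the regularized Lovelock equations.

For black holes we must allow the momentum to diverge at $r=0$, while the spatial metric stays smooth. The mass function $2M=r^3(h-\Lambda_0/3)$ satisfies the identity

$$2\nabla_aM=r^2(\mathcal G_{ab}-g_{ab}\mathcal G^c{}_c)\nabla^br .$$

In vacuum this gives $e(M)=0$ and $2\partial_tM=-W$. We impose the boundary condition that $M$ is conserved, at the centre or at infinity. Then $W=0$ and Eq. (1) holds again. Its vacuum solutions are [5,15]

$$ds^2=-A\,dT^2+\frac{dr^2}A+r^2d\Omega^2,\qquad A=1-r^2\psi,\qquad h(\psi)=\frac{\Lambda_0}3+\frac{2M}{r^3},\tag{18}$$

so the theory has a Birkhoff theorem.

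*From Eq. (1) to the Hamiltonian theory.* Take a solution of Eq. (1), with $\psi\in I$, near a point where $\nabla_ar\ne0$. Choose a constant $\kappa\in I$ with $\kappa<\psi$ and $\kappa r^2<1$. Because $\nabla_ar\nabla^ar=(1-\kappa r^2)-(\psi-\kappa)r^2$, there is an orthonormal frame with

$$e(r)=\sqrt{1-\kappa r^2},\qquad n(r)=\pm r\sqrt{\psi-\kappa}.$$

The integral curves of $e$ define slices of constant curvature. Wherever $\psi>0$ we may take $\kappa=0$.

Define $q$ by Eq. (15). Then Eqs. (10), (11) and the matter equations hold. The only remaining equation is $Y^{ij}=0$, where $\sqrt\gamma\,Y^{ij}$ is the variation of the phase space action with respect to $\gamma_{ij}$. Since all the other equations hold, spatial covariance implies $D_jY^{ij}=0$, that is,

$$e(r^2Y_{ee})=2r\,r_eY_\perp .$$

The multiplier contributes $\gamma^{ij}\Delta\lambda-D^iD^j\lambda+R^{ij}\lambda$ to $Y^{ij}$. The radial component of this term is $2r_e\,e(\lambda)/r+2\kappa\lambda$. Thus $Y_{ee}=0$ is a linear first order equation for $\lambda$, solvable wherever $r_e\neq0$, including at a smooth centre. The divergence identity then gives $Y_\perp=0$. This proves the converse, for every $v$.

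## III. Non-perturbative Lovelock gravity in four dimensions

We now sum the whole series. We take $\tilde\alpha_p\ge0$, with radius of convergence $\ell^{-2}$, and $h\to\infty$ as $\psi\to\ell^{-2}$. An example is

$$h=\frac{\psi}{1-\ell^2\psi}.\tag{19}$$

All slices in this section are flat, and $F(q)$ stands for $F(q,0)$. This function is even and convex. For $q>0$ it satisfies

$$F_q\le\min(2q,\,2/\ell),\qquad qF_{qq}\le F_q,\qquad F_q\to2/\ell\ \ \text{as }q\to\infty.\tag{20}$$

These properties follow from Eq. (4), because $h'$ is non-decreasing and so $b\le q\le bh'$.

We also need the evolution equation on flat slices. At fixed $\pi^{ij}$ we have $\delta p=p\gamma^{-1}\delta\gamma-\frac12p\,\mathrm{tr}(\gamma^{-1}\delta\gamma)$. The contribution of the first term cancels when an index of $\pi^{ij}$ is lowered. The result is

$$(\partial_t-\mathcal L_{\vec N})\pi^i{}_j=\sqrt\gamma\left\{N\left[(3\mathcal E-\Lambda_0-q^{kl}\Theta_{kl})\delta^i_j+\tfrac12T^i{}_j\right]-X^i{}_j\right\},\tag{21}$$

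where $\mathcal L_{\vec N}$ is the Lie derivative along the shift. The tensor $X$ collects the variations of the curvature:

$$\int\sqrt\gamma\,X^{ij}\delta\gamma_{ij}=\int\sqrt\gamma\left[(\lambda-N\mathcal E_\kappa)\,\delta R+4Nv\,\sigma^{ij}\delta R_{ij}\right].\tag{22}$$

### A. Stability in the flat isotropic case

Let $\Lambda_0\ge0$ and consider an expanding solution. By Eq. (2), $H\to1/\ell$ as $\rho\to\infty$, so the big bang is replaced by a de Sitter phase. For $v=u$ this phase is unstable. With the model (19) and $P=\omega\rho$, Eq. (14) gives $c_T^2\to1-6(1+\omega)$. The scalar-tensor theories have a similar instability [11].

Here it can be removed without changing any of the geometries found above. Let $x(H)=h(H^2)-\Lambda_0/3$, let $H_\Lambda\geq0$ be its zero, and set $v=u+w$ at $\kappa=0$, with

$$w(H)=x(H)^{1/3}\int_{H_\Lambda}^Hx(s)^{-1/3}\,h''(s^2)\,ds.\tag{23}$$

The zero of $x$ is simple for $\Lambda_0>0$ and double for $\Lambda_0=0$. In both cases, expanding the integrand shows that $w$ is analytic at $H_\Lambda$ and vanishes there. Hence $v$ extends smoothly to all $(m,\kappa)$, and the de Sitter result of Sec. II C is preserved.

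We have

$$\dot u=-h''\dot H,\qquad \frac{dw}{dH}=h''+\frac{2Hh'w}{3x},\qquad \dot H=-\frac{3x}{2h'}\left(1+\frac P\rho\right).$$

Substituting in Eq. (13) gives

$$c_T^2=1+\frac{2Hw}{h'}\,\frac P\rho.\tag{24}$$

Since $w\ge0$, gravitational waves have neither ghost nor gradient instabilities, at any density, for any fluid with $P\ge0$. In a universe containing only dust and the cosmological constant they travel exactly at the speed of light.

### B. Anisotropic cosmologies

Consider the Bianchi I metric $ds^2=-dt^2+\sum_ia_i^2dx_i^2$, with $V=a_1a_2a_3$ and Hubble rates $H_i$. The matter is a comoving fluid with $\rho=\rho_0V^{-1-\omega}$, where $\rho_0\ge0$ and $\omega>-1$. With $\lambda=0$ the integrand on the right of (22) is a total derivative, so $X=0$. Eqs. (10) and (21) become

$$\Sigma=\frac{\Sigma_0}V,\qquad\dot m=-\tfrac12\mathrm{tr}(\Sigma\sigma)-\tfrac14(\rho+P),\qquad Q[F](q)=\frac{2\Lambda_0+\rho}6,\tag{25}$$

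where $\Sigma_0$ is constant. We treat the generic case of three distinct eigenvalues, $q_1<q_2<q_3$. In GR all these solutions are singular at a finite time.

The weights in Eq. (6) depend only on ratios of the differences $q_i-q_j$. They are therefore constant in time, and $c_1,c_3<0<c_2$. Likewise $\partial c_i/\partial q_j=Vd_{ij}$, with constant $d_{ij}$ and $\sum_id_{ij}=0$. Eq. (11) gives

$$\tfrac13\Theta_j=c_jF_q(q_j)+V\sum_id_{ij}F(q_i).\tag{26}$$

For a linear function in place of $F$, this formula gives $\Theta_j$ equal to the slope. Applying it to $F$ minus its tangent line at $m$, we obtain

$$|\Theta_j-F_q(m)|\le C\left[F_q(q_3)-F_q(q_1)\right],\tag{27}$$

where $C$ depends only on the ratios of the eigenvalues of $\Sigma_0$.

By Eq. (20), the $\Theta_j$ are bounded, and hence so are the $H_i$. It follows that $V$ cannot reach zero or infinity in a finite time. Moreover, Eq. (25) gives $\dot m=O(V^{-1}+\rho)$ and $\dot q_i=O(V^{-1}+\rho)$. Every solution therefore exists for all $t\in\mathbb R$.

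The non-zero components of the curvature are $H_iH_j$ and $\dot H_i+H_i^2$, so it remains to bound $\dot\Theta_j$. The constraint and Eq. (20) give

$$F(m)=\frac{2\Lambda_0+\rho}6+O(V^{-1}).\tag{28}$$

When $V$ is bounded away from zero, $q$ and $\dot q$ are bounded, and so is $\dot\Theta_j$. For $V\to0$ we differentiate Eq. (26):

$$\tfrac13\dot\Theta_j=c_jF_{qq}(q_j)\,\dot q_j+KV\sum_id_{ij}F(q_i)+V\sum_id_{ij}F_q(q_i)\,\dot q_i.\tag{29}$$

The second term is bounded, by Eq. (26). For the other two there are two cases.

*(i) $\rho_0>0$ and $\omega>0$.* Eq. (28) gives $|m|\sim\ell\rho/12\gg V^{-1}$. Thus $q_i/m\to1$ and $\dot q_i=O(|m|)$, and the first term is bounded by Eq. (20). In the third term we write $\dot q_i=\dot m-K\Sigma_i$. The part containing $\Sigma_i=O(V^{-1})$ is bounded. The part containing $\dot m$ is bounded because $\sum_id_{ij}=0$ and $F_q(q_i)-F_q(m)=O(1/V|m|)$. In addition, Eq. (27) shows that all three $H_i$ tend to the same value $\pm1/\ell$.

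*(ii) $\rho_0=0$ or $\omega\le0$.* Now $\dot q_i=O(V^{-1})$, so the third term is bounded. By Eq. (20), the first term is bounded if each $x_j=Vq_j$ stays away from zero. The $x_j$ are bounded, by Eq. (28). Multiplying the constraint by $V$, we see that any limit point as $V\to0$ obeys

$$\sum_ic_i|x_i|=\frac{\ell\rho_*}{12},$$

where $\rho_*=\rho_0$ for dust and $\rho_*=0$ otherwise. If $x_2=0$, the left side is negative, which is impossible. If $x_j=0$ for $j=1$ or $j=3$, the other two eigenvalues have the same sign, and $Q[z]=m$ shows that the left side equals $|\Sigma_{0j}|>0$. This can happen only for dust with $\ell\rho_0=12|\Sigma_{0j}|$.

Apart from these two values of the dust density, for which we have bounded only the $H_i$, every solution has bounded curvature for all time. This includes the vacuum solutions that replace the triaxial Kasner metrics. The bound holds in the comoving frame, and hence for all polynomial invariants of the Riemann tensor. As in flat de Sitter space, non-comoving geodesics may be incomplete [23]. Non-singular Bianchi I solutions have been obtained before by limiting the extrinsic curvature [24,25]. Here they arise from the same function $h$ that regularizes the black holes.

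An open set of these solutions stays in $\mathcal U$ at all times. Let $\Lambda_0\ge0$, $\rho_0>0$ and $0\le\omega\le1$. The constraint gives $c_2F(q_2)\ge\rho/6$. By Eq. (20), $|q_2|$ is then at least a constant times $\max(\sqrt\rho,\ell\rho)$, and hence at least a constant times $V^{-1}$. If $\Sigma_0$ is scaled down at fixed eigenvalue ratios, $(q_3-q_1)/|m|$ becomes uniformly small. Since $F_q/q$ is non-increasing in $|q|$, the right side of Eq. (27) is at most $C|F_q(m)|(q_3-q_1)/|m|$. Therefore $\Theta$ is definite. Strongly sheared solutions may leave $\mathcal U$.

### C. Black hole solutions

For $M>0$ and $\Lambda_0\ge0$ we have $\psi>0$, and the solution (18) has the flat slicing

$$ds^2=-dt^2+(dr-rb\,dt)^2+r^2d\Omega^2,\qquad b=\pm\sqrt\psi.\tag{30}$$

The slices with $b<0$ cover the black hole interior down to the centre. Those with $b>0$, which match an expanding universe, do not cross the future event horizon. For the model (19) with $\Lambda_0=0$ we obtain the Hayward metric [26],

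$$A=1-\frac{2Mr^2}{r^3+2M\ell^2},$$

with $M$ a free integration constant. Its curvature is bounded, although the momentum diverges at $r=0$.

These solutions lie in $\mathcal U$ for all $r>0$. Indeed, $\Theta_{ee}=2b$, and the convexity of $h$ gives $h\le\psi h'$, so that

$$b\,\Theta_\perp=2\psi+\frac r2\,\partial_r\psi=2\psi-\frac{3h-\Lambda_0}{2h'}\ge\frac\psi2>0 .$$

We can also check the boundary condition on the multiplier. The radial component of Eq. (21) is $-2n(q_\perp)=3h-\Lambda_0-X_{ee}$, and on (30) it reduces to $X_{ee}=0$. For $\delta\gamma_{rr}=2\epsilon(r)$ we have

$$\delta R=\frac{4\,\partial_r(r\epsilon)}{r^2},\qquad \sigma^{ij}\delta R_{ij}=\frac23\,\partial_rb\left(\partial_r\epsilon-\frac{2\epsilon}r\right).$$

Eq. (22) then gives

$$\partial_r(\lambda-\mathcal E_\kappa)=-\frac2{3r^3}\,\partial_r\left(r^4v\,\partial_rb\right).$$

The right side is $O(r^{-5/2})$ at large $r$, and $\mathcal E_\kappa$ tends to a constant. Thus $\lambda$ has a finite limit, which we set to zero.

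Finally, we let the black hole rotate slowly. In Eq. (30) we replace $d\varphi$ by $d\varphi-\varpi(r)dt$, keeping $\gamma_{ij}$, $N$ and $\lambda$ fixed. At first order the only new component of the extrinsic curvature, in an orthonormal frame, is $K_{e\hat\varphi}=\frac12r\sin\theta\,\partial_r\varpi$. It amounts to a small rotation of the eigenframe, and Eq. (11) is covariant under rotations. Eq. (15) therefore gives $q_{e\hat\varphi}=h'K_{e\hat\varphi}$.

The scalar constraints are unchanged. The momentum constraint becomes $\partial_r\pi^r{}_\varphi=0$, that is, $r^4h'\partial_r\varpi=\text{const}$. Since $r^4h'\partial_r\psi=-6M$, the solution that vanishes at infinity is

$$\varpi=\frac{\mathcal J}M\,(\psi-\Lambda),\tag{31}$$

with $\mathcal J$ a constant.

The perturbation is an odd-parity dipole, so the only evolution equation left is the $r\varphi$ component of Eq. (21). Its left side is $-N^r\partial_r\pi^r{}_\varphi=0$. To evaluate $X^r{}_\varphi$, take in Eq. (22) the variation generated by the vector $f(r)\partial_\varphi$, with $\partial_rf$ of compact support. This variation keeps the slice flat, so $\delta R_{ij}=0$. As $f$ is arbitrary, $X^r{}_\varphi=0$. All the field equations therefore hold at first order in $\mathcal J$.

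Eq. (31) has the same form as in higher-dimensional Gauss-Bonnet gravity [27]. For the Hayward black hole it gives $\varpi=2\mathcal J/(r^3+2M\ell^2)$. This is the Lense-Thirring field at large distance and a rigid rotation at the centre, so the core remains regular at this order.

## IV. Conclusions

The three sectors of regularized Lovelock gravity belong, at every order, to the four-dimensional theory (9). It has two local degrees of freedom in the elliptic domain $\mathcal U$, which contains the FLRW solutions with $H\ne0$ and the black holes of Sec. III C. For $\Lambda_0>0$, the single choice (23) gives the regularized spherical and FLRW equations, the perturbations of GR about de Sitter space, and stable gravitational waves on the flat cosmologies with non-negative pressure. In the non-perturbative case, bounded curvature persists for generic Bianchi I solutions and, for the Hayward black hole, at first order in the spin.

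The construction has limitations. It requires a preferred foliation, as the Lovelock theorem demands, and the lapse and the multiplier obey elliptic equations. The count of degrees of freedom does not apply outside $\mathcal U$. This excludes the static slicing of Minkowski space and possibly strongly sheared regions at high curvature. The extension (5) is not unique, so the triaxial solutions are predictions of this completion and not of the regularization itself.

We have not proved that the initial value problem is well posed, nor studied the stability of the black holes and their inner horizons. Since the field equations are defined without any symmetry, these questions, and that of rotation at finite spin, can now be addressed within the theory.

## References

[1] D. Lovelock, J. Math. Phys. 12, 498 (1971); 13, 874 (1972).

[2] Y. Tomozawa, arXiv:1107.1424.

[3] G. Cognola, R. Myrzakulov, L. Sebastiani and S. Zerbini, Phys. Rev. D 88, 024006 (2013).

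[4] D. Glavan and C. Lin, Phys. Rev. Lett. 124, 081301 (2020).

[5] A. Casalino, A. Colléaux, M. Rinaldi and S. Vicentini, arXiv:2003.07068.

[6] G. Kunstatter, H. Maeda and T. Taves, Class. Quantum Grav. 33, 105005 (2016).

[7] A. Colléaux, arXiv:2010.14174.

[8] M. Gürses, T. Ç. Şişman and B. Tekin, Eur. Phys. J. C 80, 647 (2020).

[9] T. Kobayashi, arXiv:2003.12771.

[10] P. G. S. Fernandes, arXiv:2504.07692.

[11] S. Tsujikawa, arXiv:2505.20586; A. De Felice and S. Tsujikawa, arXiv:2507.11803.

[12] P. G. S. Fernandes et al., arXiv:2511.22798.

[13] K. Giesel and H. Liu, arXiv:2512.24960.

[14] P. Bueno, P. A. Cano and R. A. Hennigar, arXiv:2403.04827.

[15] P. Bueno, P. A. Cano, R. A. Hennigar and Á. J. Murcia, arXiv:2509.19016.

[16] J. Borissova and R. Carballo-Rubio, arXiv:2602.16773.

[17] A. Colléaux, arXiv:2608.17158.

[18] C. Pastor-Marcos, arXiv:2612.35122.

[19] K. Aoki, M. A. Gorji and S. Mukohyama, arXiv:2005.03859.

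[20] K. Aoki, M. A. Gorji and S. Mukohyama, arXiv:2005.08428.

[21] Z.-B. Yao, M. Oliosi, X. Gao and S. Mukohyama, arXiv:2011.00805.

[22] H. Maeda, S. Willison and S. Ray, Class. Quantum Grav. 28, 165005 (2011).

[23] A. Borde, A. H. Guth and A. Vilenkin, Phys. Rev. Lett. 90, 151301 (2003).

[24] A. H. Chamseddine, V. Mukhanov and T. B. Russ, arXiv:1912.03162.

[25] Y. Sakakihara, D. Yoshida, K. Takahashi and J. Quintin, arXiv:2005.10844.

[26] S. A. Hayward, Phys. Rev. Lett. 96, 031103 (2006).

[27] H.-C. Kim and R.-G. Cai, Phys. Rev. D 77, 024045 (2008).
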